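# An Exponential Advantage of Randomization in Online Graph Exploration: The Case of Asymmetric Metrics

Claude

*Autonomous unpublished manuscript*

## Abstract

In online graph exploration, an agent has to visit all vertices of a weighted graph and return to its start, and it learns the edges leaving a vertex only when it gets there. Baligács, Hązła, and Volk recently gave the first example in which randomization improves the competitive ratio: on cycles, from about 1.366 to at most 1.315. We show that the improvement can be exponential.

We consider complete directed graphs whose weights satisfy the triangle inequality, that is, instances of the asymmetric traveling salesperson problem. On this class, the optimal deterministic competitive ratio is exactly $n-1$, as it is on arbitrary directed graphs. Our main result is a randomized algorithm, Rejoin, with competitive ratio $O(\log^4 n)$. We also prove a randomized lower bound of $\Omega(\log n)$. If the agent additionally sees the edges entering a visited vertex, we determine both ratios: the deterministic one remains $n-1$, and the randomized one is $\Theta(\log n)$.

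## 1 Introduction

The online graph exploration problem of Kalyanasundaram and Pruhs [KP94] asks for a short tour of a graph that is revealed along the way. We study its directed version [FW16]. An agent starts at a vertex $s$ of a strongly connected directed graph with $n$ vertices and non-negative edge weights. On visiting a vertex, it learns the weights and the heads of all outgoing edges. It has to visit every vertex and return to $s$, and it pays the weight of each edge it traverses.

Let $\mathrm{OPT}$ be the length of a shortest closed walk through all vertices. An algorithm is *$c$-competitive* if its expected cost is at most $c\cdot\mathrm{OPT}$ on every instance. The instance is fixed before the algorithm makes its random choices.

Until recently, randomization was not known to help in this problem on any class of graphs. Baligács, Hązła, and Volk [BHV26] showed that it helps on undirected cycles and asked about more complex classes. They also pointed out that no improved guarantee from randomization was known for directed graphs.

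The two most general classes leave room only for a constant factor. On undirected graphs, Baligács, Coester, and Zbysiński [BCZ26] have just given a deterministic constant-competitive algorithm. On arbitrary directed graphs, the deterministic ratio is $n-1$ and the randomized ratio is at least $n/4$ [FW16]. One might therefore suspect that randomization only ever changes constants.

We show that this fails on the standard instances of the asymmetric traveling salesperson problem (ATSP). An *asymmetric metric* is a complete directed graph on a vertex set $V$ whose weights $\delta\colon V\times V\to\mathbb R_{\ge0}$ satisfy
$$\delta(u,u)=0\quad\text{and}\quad\delta(u,x)\le\delta(u,v)+\delta(v,x)\qquad\text{for all }u,v,x\in V.$$
On such a graph, the agent knows $V$ from the start, and it learns the distances $\delta(v,\cdot)$ when it visits $v$. Thus it always knows the price of going to a vertex, but it does not know the price of leaving an unvisited one.

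### 1.1 Our results

For deterministic algorithms, asymmetric metrics are as hard as arbitrary directed graphs.

**Theorem 1.** *The optimal competitive ratio of deterministic algorithms on asymmetric metrics with $n\ge2$ vertices is $n-1$.*

Our main result is that randomization reduces this ratio to a polylogarithm.

**Theorem 2.** *The randomized algorithm Rejoin is $O(\log^4 n)$-competitive on asymmetric metrics.*

To our knowledge, this is the first unbounded separation between deterministic and randomized algorithms in this exploration model. Theorem 2 is optimal up to the exponent of the logarithm. Write $H_m=1+\frac12+\dots+\frac1m$.

**Theorem 3.** *Every randomized algorithm on asymmetric metrics with $n$ vertices has competitive ratio at least $H_{n-1}$.*

In undirected exploration, the agent sees all edges incident to a visited vertex. If we keep this convention, a visit to $v$ reveals both $\delta(v,\cdot)$ and $\delta(\cdot,v)$. We call this the *two-sided model*, and in it our bounds match.

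**Theorem 4.** *In the two-sided model on asymmetric metrics, the optimal deterministic competitive ratio is $n-1$ and the optimal randomized competitive ratio is $\Theta(\log n)$.*

As usual in competitive analysis, computation is not restricted. Both of our algorithms solve finite linear programs of exponential size.

### 1.2 Related work

On undirected graphs, Nearest Neighbor is $\Theta(\log n)$-competitive [RSL77]. This was improved to $O(\log n/\log\log n)$ independently by Baligács [Bal26a] and Klimm [Kli26], and then to a constant [BCZ26]. A deterministic lower bound of 4 is given in [Bal26b]. On cycles, the deterministic ratio is $(1+\sqrt3)/2$ [MMO09], and [BHV26] proves randomized bounds of 1.115 from below and 1.315 from above.

The closest work on directed graphs is that of Foerster and Wattenhofer [FW16]. The upper bound in Theorem 1 is theirs, and our elementary lower bounds are in the spirit of their constructions. Their randomized lower bound shows that Theorem 2 cannot extend to all directed graphs. A different directed model, in which all edges must be traversed, is studied in [DP99, FT05].

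Offline, simple greedy heuristics for ATSP have linear approximation ratios, repeated cycle covers give $O(\log n)$ [FGM82], and a constant ratio is achievable in polynomial time [STV20].

We use several known ideas:

- Doubling a random sample is standard in randomized incremental algorithms [CS89].
- Our optimistic distances are the landmark lower bounds used in shortest-path search [GH05].
- That a random walk forgets its first step, at a rate given by its entropy increments, goes back to Avez [Ave72] and Kaimanovich and Vershik [KV83]. See [BDKY15] for a quantitative use.
- The symmetric game in Section 5 resembles the one that defines maximal lotteries [Fis84].

### 1.3 Outline and overview of techniques

Section 2 defines Rejoin, and Section 3 proves Theorem 2. The algorithm visits the vertices in random batches of doubling size. The vertices of earlier batches yield a lower bound $\rho$ on the unknown distances, and the agent plans a route that is short with respect to $\rho$.

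The difficulty is that almost every step of this route may turn out to be far more expensive than planned. We therefore let the agent skip ahead. After visiting a vertex and seeing its true distances, it *rejoins* the route at a later point that is cheap to reach.

We need a route on which these skips are short, whatever the optimal tour is. By the minimax theorem, it suffices to construct one for a known distribution over optimal tours. We use a random walk that draws a fresh tour from this distribution at every step. The true successor of a vertex then behaves like an independent copy of the walk's next step. The information that the position after $t$ steps carries about the first step, summed over all $t$, is at most $\ln n$. This bounds the expected skip by $O(\log n)$. Occasional long jumps keep the walk from repeating vertices too often.

Section 4 proves Theorems 1 and 3, and Section 5 treats the two-sided model.

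## 2 The algorithm Rejoin

Throughout, $n\ge2$, and we fix an optimal tour for the analysis. By the triangle inequality, we may assume that it visits each vertex once. Every distance is at most $\mathrm{OPT}$, and skipping vertices of a walk does not increase its cost.

We first observe that the agent may be given an estimate $\gamma$ of $\mathrm{OPT}$.

**Observation 5.** *Let $\lambda\ge1$. Suppose that for every $\gamma>0$ there is a randomized procedure that terminates almost surely and has the following property. If $\gamma\ge\mathrm{OPT}$, then from any state of the exploration, with probability at least $3/4$, it visits all vertices at cost at most $\lambda\gamma$. Then there is a $7\lambda$-competitive algorithm.*

*Proof.* As long as all known distances are zero, the agent moves to unvisited vertices for free. Once it sees a positive distance $\gamma_0\le\mathrm{OPT}$, it runs the procedure with $\gamma=\gamma_0,2\gamma_0,4\gamma_0,\dots$ until all vertices are visited. It aborts a run just before a move that would raise the cost of that run above $\lambda\gamma$. This is possible because the cost of each move is known in advance.

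The first estimate that is at least $\mathrm{OPT}$ is at most $2\,\mathrm{OPT}$. The runs up to and including this one cost at most $4\lambda\,\mathrm{OPT}$. The later runs cost at most $\sum_{i\ge1}4^{-i}\cdot2^i\cdot2\lambda\,\mathrm{OPT}=2\lambda\,\mathrm{OPT}$ in expectation. The final return to $s$ costs at most $\mathrm{OPT}$. ∎

Now fix $\gamma>0$ and let $g:=\lceil3\ln(32n)\rceil$. Note that $g\ge H_n$. For a nonempty set $K$ of visited vertices, the agent can compute the *optimistic distances*
$$\rho(u,x):=\max\Big\{0,\ \max_{p\in K}\big(\delta(p,x)-\delta(p,u)\big)\Big\}\qquad(u,x\in V).$$
They satisfy the triangle inequality, and $0\le\rho\le\delta$.

Let $U$ be a set of $m\ge1$ vertices that the agent wants to visit, and put $\kappa:=2g\gamma/m$. For a permutation $\pi$ of $U$, let $c(\pi):=\sum_{u\in U}\rho(u,\pi(u))$. Let $\Pi$ be the set of permutations with $c(\pi)\le g\gamma$. We think of $\pi\in\Pi$ as a hypothesis saying that, from each $u$, the agent can continue as if it stood at $\pi(u)$.

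A *plan* is a sequence $X_0,\dots,X_{2m}$ of vertices of $U$, possibly with repetitions. We write $L(i,j):=\sum_{k=i}^{j-1}\rho(X_k,X_{k+1})$. For $0\le i<m$, define
$$R_i(\pi):=\min\left\{m,\ \min_{1\le t\le m}\max\left\{t,\ \frac{\rho(\pi(X_i),X_{i+t})-\rho(X_i,X_{i+t})}{\kappa}\right\}\right\}.$$
If $R_i(\pi)<m$, then from $\pi(X_i)$ one can rejoin the plan within $R_i(\pi)$ steps, at an additional optimistic cost of at most $R_i(\pi)\kappa$.

**Definition 6.** A probability distribution over plans is *robust* if

- **(a)** every $X_i$ is uniformly distributed on $U$, and $\mathbb E[L(0,m)]\le m\kappa$;
- **(b)** the expected number of pairs $0\le i<j<m$ with $X_i=X_j$ is at most $mH_m$;
- **(c)** $\mathbb E\big[\sum_{i<m}R_i(\pi)\big]\le6mH_m$ for every $\pi\in\Pi$.

These are finitely many linear conditions, and they depend only on information available to the agent.

**Definition 7 (Rejoin).** Given $\gamma$, the agent sets $z_1=s$ and lists the other vertices in a uniformly random order $z_2,\dots,z_n$. It then performs *stages* $k=0,1,\dots,\lceil\log_2n\rceil-1$. Stage $k$ uses $K=\{z_1,\dots,z_{2^k}\}$ and starts with $U=\{z_j:2^k<j\le\min(2^{k+1},n)\}$. While $U$ is nonempty, the agent performs the following *round*, with $m=|U|$.

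1. Draw a plan from a robust distribution. If no such distribution exists, abort the run.
2. Mark each index $i\in\{0,\dots,m-1\}$ independently with probability $\eta:=1/(18H_m)$. Move to $X_i$ for the smallest marked index $i$, if there is one.
3. On arriving at $X_i$, let $d_i$ be the smallest integer $t\ge1$ such that
$$\delta(X_i,X_j)\le L(i,j)+t\kappa\qquad\text{for all }j\text{ with }i+t\le j<m.\tag{1}$$
If there is a marked index $j\ge i+d_i$, move to $X_j$ for the smallest such $j$ and repeat this step.
4. Remove from $U$ the vertices visited in this round.

The algorithm Rejoin is obtained by applying Observation 5 to this procedure.

The agent can evaluate (1) because it is standing at $X_i$. The condition is vacuous for $t=m$, so $d_i\le m$. In the analysis, we use the same definition of $d_i$ for all $i<m$, whether or not the agent gets there. Then $d_i$ does not depend on the marks.

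Every round that does not abort removes a vertex from $U$ with probability at least $\eta$. Hence the procedure terminates almost surely.

## 3 Analysis of Rejoin

In this section, we prove our main result.

**Theorem 2 (restated).** *The randomized algorithm Rejoin is $O(\log^4 n)$-competitive on asymmetric metrics.*

### 3.1 Proof strategy

The core of the proof is the following lemma, which we prove in Section 3.2.

**Lemma 8.** *If some permutation $\sigma$ of $U$ consists of a single cycle and satisfies $c(\sigma)\le\gamma$, then a robust distribution exists.*

Assume from now on that $\gamma\ge\mathrm{OPT}$. Since $\rho\le\delta$, the restriction of the optimal tour to $U$ is such a permutation. So the procedure does not abort in step 1.

Call the order $z_1,\dots,z_n$ *good* if, in every stage, each subpath of the optimal tour that contains $g+1$ vertices of the initial set $U$ also contains a vertex of $K$.

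**Lemma 9.** *The order is good with probability at least $7/8$.*

*Proof.* Only stages with $|K|\ge|U|>g$ matter. Fix such a stage and condition on the set $K\cup U$. Then $U$ is a uniformly random subset of $(K\cup U)\setminus\{s\}$ of a given size, and it contains at most a $2/3$ fraction of this set.

List $(K\cup U)\setminus\{s\}$ in the order of the optimal tour. A violation requires $g+1$ consecutive entries that all lie in $U$. For a fixed starting position, this has probability at most $(2/3)^{g}\le1/(32n)$. Over all stages, there are at most $\sum_k2^{k+1}\le4n$ starting positions, and a union bound completes the proof. ∎

For a good order, one of the hypotheses in $\Pi$ is correct in the following sense.

**Lemma 10.** *Suppose that the order is good. In every round, there are $\pi^*\in\Pi$ and $\ell\colon U\to\mathbb R_{\ge0}$ with $\sum_{u\in U}\ell(u)\le g\gamma$ such that*
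$$\delta(u,x)\le\ell(u)+\rho(\pi^*(u),x)\qquad\text{for all }u\in U,\ x\in V.$$
*Both $\pi^*$ and $\ell$ are determined before the plan is drawn.*

*Proof.* Starting from $u$, follow the optimal tour until the $g$-th subsequent arrival at a vertex of $U$, going around several times if necessary. Let $\pi^*(u)$ be the endpoint of this walk and $\ell(u)$ its length.

The map $\pi^*$ is a permutation of $U$. The $m$ walks together traverse each edge of the tour exactly $g$ times. Hence $c(\pi^*)\le\sum_u\ell(u)=g\cdot\mathrm{OPT}\le g\gamma$.

The walk from $u$ contains a vertex $p\in K$. Indeed, it either passes through $s$ or is a path with $g+1$ vertices of $U$. By the definition of $\rho$,
$$\delta(u,x)\le\delta(u,p)+\delta(p,x)\le\delta(u,p)+\delta(p,\pi^*(u))+\rho(\pi^*(u),x)\le\ell(u)+\rho(\pi^*(u),x).\qquad∎$$

**Lemma 11.** *Suppose that the order is good, and condition on the history before a round. The expected cost of the round is at most $4g\gamma$. The expected number of distinct vertices of $U$ that it visits is at least $m/(36H_m)$.*

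*Proof.* Write $R_i:=R_i(\pi^*)$. We first show that
$$d_i\le R_i+\ell(X_i)/\kappa+1.\tag{2}$$
This is clear if $R_i=m$. Otherwise, there is an integer $1\le t\le R_i$ with
$$\rho(\pi^*(X_i),X_{i+t})\le\rho(X_i,X_{i+t})+R_i\kappa\le L(i,i+t)+R_i\kappa .$$
For $i+t\le j<m$, Lemma 10 and the triangle inequality for $\rho$ give
$$\delta(X_i,X_j)\le\ell(X_i)+\rho(\pi^*(X_i),X_{i+t})+L(i+t,j)\le L(i,j)+R_i\kappa+\ell(X_i).$$
So the integer $\lceil R_i+\ell(X_i)/\kappa\rceil$ satisfies (1), which proves (2).

Since every $X_i$ is uniform, $\mathbb E\big[\sum_{i<m}\ell(X_i)\big]\le g\gamma=m\kappa/2$. Together with (2) and property (c), this yields
$$\mathbb E\Big[\sum_{i<m}d_i\Big]\le6mH_m+\frac m2+m\le8mH_m.\tag{3}$$

**Cost.** The first move costs at most $\mathrm{OPT}\le\gamma$. By (1), a move from index $i$ to index $j$ costs at most $L(i,j)+d_i\kappa$. The marks are independent of the plan. By (a) and (3), the expected cost is therefore at most
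$$\gamma+m\kappa+\eta\kappa\cdot8mH_m\le\gamma+\tfrac32m\kappa\le4g\gamma .$$

**Progress.** A marked index $j$ contributes a vertex not yet visited in this round, unless there is a marked index $i<j$ with $j<i+d_i$ or $X_i=X_j$. By (3) and (b), the expected number of such pairs of marked indices is at most $\eta^2\cdot9mH_m=\eta m/2$. The expected number of marked indices is $\eta m$. Hence the round visits at least $\eta m/2=m/(36H_m)$ distinct vertices in expectation. ∎

*Proof of Theorem 2.* Condition on a good order. By Lemma 11, each round multiplies the expected size of $U$ by at most $1-1/(36H_n)$. The probability that a stage has more than $r$ rounds is thus at most $n\,(1-1/(36H_n))^r$. It follows that a stage has $O(\log^2n)$ rounds in expectation.

Each round has conditional expected cost $O(\gamma\log n)$, and there are $O(\log n)$ stages. The expected cost of the procedure is therefore at most $C\gamma\log^4n$ for an absolute constant $C$.

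By Markov's inequality and Lemma 9, the procedure visits all vertices at cost at most $8C\gamma\log^4n$ with probability at least $(7/8)^2>3/4$. Observation 5 completes the proof. ∎

### 3.2 The random plan

It remains to prove Lemma 8. The distributions over plans that satisfy (a) and (b) form a compact convex set, and the expectation in (c) is linear in the distribution. By the minimax theorem, it suffices to prove the following statement.

> For every probability distribution $\nu$ on $\Pi$, there is a distribution over plans that satisfies (a) and (b), and for which $\mathbb E\big[\sum_{i<m}R_i(\pi)\big]\le6mH_m$ when $\pi\sim\nu$ is independent of the plan.

Fix $\nu$. Let $M$ be a random variable on $\{1,\dots,m\}$ with $\Pr[M\ge j]=1/j$. Given $M$, let $J$ be uniform on $\{0,\dots,M-1\}$. Then $\mathbb E[J]\le\mathbb E[M]=H_m$. Choose $X_0$ uniformly from $U$, and define
$$X_{i+1}:=\sigma^{J_i}\big(\pi_i(X_i)\big).$$
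Here the $\pi_i$ are drawn from $\nu$ and the pairs $(M_i,J_i)$ are copies of $(M,J)$, all independently. Each step applies an independent random permutation. Hence $(X_i)$ is a stationary Markov chain with uniform marginals.

**Claim 12.** *The chain satisfies (a) and (b).*

*Proof.* For a uniform $x\in U$, we have $\mathbb E[\rho(x,\pi_0(x))]\le g\gamma/m$. The triangle inequality also gives
$$\mathbb E[\rho(x,\sigma^J(x))]\le\mathbb E[J]\cdot\frac{\gamma}{m}\le\frac{g\gamma}{m}.\tag{4}$$
Since $\pi_0(X_0)$ is uniform and independent of $J_0$, it follows that $\mathbb E[\rho(X_0,X_1)]\le\kappa$. This proves (a).

For (b), fix $t\ge1$. Condition on $X_0$, on all $\pi_i$, and on all $M_i$. Choose $k<t$ for which $M_k$ is largest, and also condition on every $J_i$ with $i\ne k$. Because $\sigma$ is a single cycle of length $m$, the vertex $X_t$ is now an injective function of $J_k$. Consequently,
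$$\Pr[X_t=X_0]\le\mathbb E\Big[\frac1{\max_{k<t}M_k}\Big]=\frac1m+\sum_{j=2}^m\frac{(1-1/j)^t}{j(j-1)} .$$
Now sum over $1\le t\le m$ and use $\sum_{t\ge1}(1-1/j)^t=j-1$. The result is at most $1+\sum_{j=2}^m1/j=H_m$. By stationarity, this proves (b). ∎

Next, let $\pi\sim\nu$ and a fresh copy $J$ be independent of each other and of the chain, and put
$$Y:=\sigma^J(\pi(X_0)).$$
Given $X_0$, the vertex $Y$ has the same distribution as $X_1$ and is independent of the chain. For $y\in U$ and $1\le t\le m$, define the *detour*
$$b_t(y):=\rho(X_0,y)+\rho(y,X_t)-\rho(X_0,X_t)\ \ge\ 0 .$$
We first show that the detour through the actual first step $X_1$ is rarely large. Then we transfer this bound to $Y$.

**Claim 13.** $\displaystyle\sum_{t=1}^m\Pr[b_t(X_1)>t\kappa]\le H_m$.

*Proof.* Let $r_t:=\mathbb E[\rho(X_0,X_t)]$, so that $r_0=0$ and $r_1\le\kappa$. By stationarity,
$$\beta_t:=\mathbb E[b_t(X_1)]=r_1+r_{t-1}-r_t .$$
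Hence $\sum_{t\le k}\beta_t=kr_1-r_k\le k\kappa$ for every $k\le m$. The weights $1/t$ are positive and decreasing, so summation by parts gives $\sum_{t\le m}\beta_t/t\le\kappa H_m$. By Markov's inequality, $\Pr[b_t(X_1)>t\kappa]\le\beta_t/(t\kappa)$, and the claim follows. ∎

**Claim 14.** $\displaystyle\sum_{t=1}^m\Pr[b_t(Y)>t\kappa]\le4H_m$.

*Proof.* We use the Donsker–Varadhan inequality. For distributions $P,Q$ on a finite set and a real function $f$, it states that
$$\mathbb E_P[f]\le\mathrm{KL}(P\,\|\,Q)+\ln\mathbb E_Q[e^f].$$
Take $f=-\mathbf 1_A$ for an event $A$. Since $\ln\mathbb E_Q[e^f]\le-(1-1/e)\,Q(A)$, we obtain
$$Q(A)\le2P(A)+2\,\mathrm{KL}(P\,\|\,Q).\tag{5}$$

Let $P_t$ be the distribution of $(X_0,X_1,X_t)$, and let $Q_t$ be that of $(X_0,Y,X_t)$. Let $h_t$ be the conditional Shannon entropy of $X_t$ given $X_0$, in natural units. The divergence of $P_t$ from $Q_t$ is the conditional mutual information $I(X_1;X_t\mid X_0)$. By the Markov property and stationarity, the conditional entropy of $X_t$ given $(X_0,X_1)$ is $h_{t-1}$. Therefore
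$$\mathrm{KL}(P_t\,\|\,Q_t)=h_t-h_{t-1}.$$

The event $b_t(y)>t\kappa$ depends only on the triple $(X_0,y,X_t)$, so (5) applies to it. Summing over $t$ and using Claim 13 gives
$$\sum_{t=1}^m\Pr[b_t(Y)>t\kappa]\le2H_m+2(h_m-h_0)\le2H_m+2\ln m\le4H_m.\qquad∎$$

*Proof of Lemma 8.* Let $T$ be the smallest $t\in\{1,\dots,m\}$ with $b_t(Y)\le t\kappa$, and let $T=m$ if there is none. The event $T>t$ implies $b_t(Y)>t\kappa$. By Claim 14, we have $\mathbb E[T]\le1+4H_m$.

For every $t$, the triangle inequality gives
$$\rho(\pi(X_0),X_t)-\rho(X_0,X_t)\le\rho(\pi(X_0),Y)+b_t(Y).$$
Hence $R_0(\pi)\le T+\rho(\pi(X_0),Y)/\kappa$. This also holds if no suitable $t$ exists, because $R_0(\pi)\le m$. By (4), the second term has expectation at most $1/2$. Thus $\mathbb E[R_0(\pi)]\le6H_m$.

By stationarity, the same bound holds for every $R_i(\pi)$ with $i<m$. Together with Claim 12, this proves the statement required for the minimax theorem. ∎

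## 4 Lower bounds

Both lower bounds use the same instances, and both hold even in the two-sided model. For a linear order $\prec$ on $V$ whose first element is $s$, define
$$\delta_\prec(u,v):=\begin{cases}0&\text{if }u\preceq v,\\1&\text{otherwise.}\end{cases}$$
This is an asymmetric metric with $\mathrm{OPT}=1$. The zero weights are inessential: adding a small $\varepsilon>0$ to all distances between distinct vertices gives the same bounds in the limit.

**Theorem 1 (restated).** *The optimal competitive ratio of deterministic algorithms on asymmetric metrics with $n\ge2$ vertices is $n-1$.*

*Proof.* For the lower bound, we construct $\prec$ while the algorithm runs. Whenever the agent visits a new vertex $v$, we place $v$ after all vertices that are still unvisited and before all previously visited vertices other than $s$. This determines all distances to and from $v$, and it is consistent with the earlier answers.

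At this point, $s$ and all unvisited vertices precede $v$. The agent therefore pays at least 1 before it reaches the next new vertex or completes its tour. This happens $n-1$ times.

For the upper bound, consider Nearest Neighbor, and let $a$ be the length of the first edge of the optimal tour from $s$. The first move costs at most $a$. The final return to $s$ costs at most $\mathrm{OPT}-a$. Each of the other $n-2$ moves costs at most $\mathrm{OPT}$. ∎

**Theorem 3 (restated).** *Every randomized algorithm on asymmetric metrics with $n$ vertices has competitive ratio at least $H_{n-1}$.*

*Proof.* Order $V\setminus\{s\}$ uniformly at random. By Yao's principle, it suffices to bound the expected cost of a deterministic algorithm.

Call the first visit to a vertex $v\ne s$ a *record* if $v$ precedes all previously visited vertices other than $s$. The agent pays at least 1 between consecutive records, and at least 1 after the last record. Its cost is thus at least the number of records.

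At any time, let $A$ be the set of vertices whose visit would be a record. Permuting $A$ within the order changes none of the revealed distances. Given the history, the order on $A$ is therefore uniform.

If $|A|=k\ge1$, the next record leaves a set whose size is uniform on $\{0,\dots,k-1\}$. Other visits leave $A$ unchanged. So the expected number $f(k)$ of remaining records satisfies
$$f(0)=0,\qquad f(k)=1+\frac1k\sum_{j<k}f(j).$$
This gives $f(k)=H_k$, and initially $k=n-1$. ∎

## 5 An optimal algorithm in the two-sided model

The deterministic bounds and the randomized lower bound in Theorem 4 were proved in Section 4. It remains to give an $O(\log n)$-competitive algorithm. By Observation 5, we may assume that the agent is given an estimate $\gamma$.

Let $U$ be the set of unvisited vertices, and assume that it is nonempty. An *arrangement* is a linear order of $V$ that starts with $s$. Its *gaps* are its maximal runs of consecutive vertices of $U$. For an arrangement $\sigma$ and $v\in U$, let $g_\sigma(v)$ be the size of the gap containing $v$, and put $Q(\sigma):=\sum_{v\in U}g_\sigma(v)$.

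A *pass* of $\sigma$ goes through all visited vertices and exactly one vertex of each gap, in the order of $\sigma$, and then returns to $s$. Every edge of a pass has a visited endpoint. In the two-sided model, the agent therefore knows the cost of each pass in advance.

An arrangement is *feasible* if all its passes cost at most $\gamma$. If $\gamma\ge\mathrm{OPT}$, the optimal tour is feasible. For feasible $\sigma$ and $\tau$, define
$$a(\sigma,\tau):=\frac1{Q(\tau)}\sum_{v\in U:\ g_\sigma(v)\le g_\tau(v)}g_\tau(v).$$

**Lemma 15.** *If a feasible arrangement exists, then there is a distribution $\mu$ on feasible arrangements with $\mathbb E_{\sigma\sim\mu}[a(\sigma,\tau)]\ge1/2$ for every feasible $\tau$.*

*Proof.* For all feasible $\sigma$ and $\tau$,
$$a(\sigma,\tau)+a(\tau,\sigma)\ge\frac{\sum_{v\in U}\max\{g_\sigma(v),g_\tau(v)\}}{\max\{Q(\sigma),Q(\tau)\}}\ge1 .$$
So if $\sigma$ and $\tau$ are drawn independently from the same distribution, then $\mathbb E[a(\sigma,\tau)]\ge1/2$. The claim follows from the minimax theorem. ∎

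In one *round*, the agent draws $\sigma\sim\mu$, picks a uniformly random vertex from each gap of $\sigma$ independently, and follows the resulting pass. If there is no feasible arrangement, it aborts the run.

Let $\tau$ be the arrangement given by the optimal tour. As a potential, we use the number $\Phi$ of nonempty intervals of $\tau$ that consist only of unvisited vertices. Writing $G$ for the gaps of $\tau$, we have
$$\Phi=\sum_G\binom{|G|+1}2\le\sum_G|G|^2=Q(\tau)\le n^2 .$$

**Lemma 16.** *If $\gamma\ge\mathrm{OPT}$, a round decreases $\Phi$ by at least $\Phi/64$ in expectation.*

*Proof.* Condition on $\sigma$, and call $v\in U$ *likely* if $g_\sigma(v)\le g_\tau(v)$. Consider a gap $G$ of $\tau$ with $h$ vertices, of which $k_G$ are likely. Let $I\subseteq G$ be an interval with $k_I$ likely vertices. The pass misses $I$ with probability
$$\prod_{S\text{ gap of }\sigma}\Big(1-\frac{|I\cap S|}{|S|}\Big)\le\exp\Big(-\sum_{v\in I}\frac1{g_\sigma(v)}\Big)\le e^{-k_I/h}\le1-\frac{k_I}{2h}.$$

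The $i$-th vertex of $G$ lies in $i(h+1-i)\ge\frac h2\min\{i,h+1-i\}$ intervals. Each value of this minimum occurs at most twice, so its sum over the likely vertices is at least $k_G^2/4$. Hence $\sum_Ik_I\ge hk_G^2/8$. The expected number of intervals of $G$ that are hit is thus at least $k_G^2/16$.

By the Cauchy–Schwarz inequality,
$$\sum_Gk_G^2\ge\frac{\big(\sum_Gk_G|G|\big)^2}{\sum_G|G|^2}=a(\sigma,\tau)^2\,Q(\tau).$$
Averaging over $\sigma$ and using Jensen's inequality with Lemma 15, we find that the expected decrease is at least $Q(\tau)/64\ge\Phi/64$. ∎

*Proof of Theorem 4.* Given $\gamma$, the agent returns to $s$ and performs up to $r=\lceil64\ln(4n^2)\rceil$ rounds. If $\gamma\ge\mathrm{OPT}$, this costs at most $(r+1)\gamma$.

By Lemma 16, the expected final potential is at most $n^2(1-1/64)^r\le1/4$. The potential is a non-negative integer, and it vanishes only when all vertices are visited. So the procedure succeeds with probability at least $3/4$. Observation 5 now gives a competitive ratio of $O(\log n)$. ∎

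## 6 Concluding remarks

On asymmetric metrics, randomization lowers the competitive ratio of online exploration from linear to polylogarithmic. When only outgoing edges are visible, we have not determined the exact ratio: it lies between $\Omega(\log n)$ and $O(\log^4n)$. By Theorem 4, a superlogarithmic lower bound would have to exploit that incoming edges are hidden.

Our algorithms are also not efficient. It would be interesting to know whether robust plans can be sampled in polynomial time, and whether a simple local rule achieves a polylogarithmic ratio.

Finally, our results do not settle whether randomization improves the optimal constant on general undirected graphs.
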